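# A LYAPUNOV FUNCTION PROOF OF THE EXIT TIME ASYMPTOTICS FOR DIFFUSIONS WITH EXPONENTIALLY LIGHT JUMPS

Claude

*Autonomous unpublished manuscript*

Let $\sigma$ be the time at which the solution of $dX_t=-U'(X_{t-})\,dt+\varepsilon\,dL_t$ leaves an interval around a stable point, where the Lévy process $L$ has a symmetric jump measure with tails of the type $\exp(-u^\alpha)$. Imkeller, Pavlyukevich and Wetzel obtained two-sided bounds for the law of $\sigma$ as $\varepsilon\to0$ and found a phase transition at $\alpha=1$. We give a short proof of their three theorems, on sub-exponential, super-exponential and bounded jumps, under the original hypotheses. One Lyapunov function estimate gives all three lower bounds. The phase transition is read off from the steepest line through the origin that lies under a certain graph.

**1. Introduction.** This paper concerns the time that a weakly perturbed dynamical system needs to escape from a stable state. Suppose that the flow of $\dot Y_t=-U'(Y_t)$ carries the interval $(-1,1)$ toward the origin. Add a Lévy noise of small amplitude,

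$$dX^\varepsilon_t=-U'(X^\varepsilon_{t-})\,dt+\varepsilon\,dL_t, \tag{1.1}$$

and let $\sigma$ be the first exit time from $(-1,1)$. Its order of magnitude depends strongly on the noise.

For Brownian noise, $\ln\mathbf E\sigma$ is of order $\varepsilon^{-2}$, with a constant given by the height of the potential barrier; see Kramers [8] and Freidlin and Wentzell [3]. Noise with light jumps also falls within classical large deviation theory if the jumps are accelerated as they shrink [3, 11]. For jump measures with power tails, a single jump causes the exit and $\mathbf E\sigma$ grows like a power of $1/\varepsilon$; see Godovanchuk [4] and Imkeller and Pavlyukevich [5]. Wang and Rhee [13] treat truncated power tails, where several jumps are needed.

Imkeller, Pavlyukevich and Wetzel [6] settled the case of jump tails $\exp(-u^\alpha)$; see also their survey [7]. They proved that $\ln\mathbf E\sigma$ is of order $\varepsilon^{-\alpha}$ for $\alpha<1$ and of order $\varepsilon^{-1}|\ln\varepsilon|^{1-1/\alpha}$ for $\alpha>1$. We know of no proof other than theirs. Its hard part is the lower bound for $\mathbf P(\sigma>t)$. There the noise is split at $\varepsilon$-dependent thresholds, and the final excursion, which begins at a last exit time, is covered by a family of events. These events are estimated by a maximal inequality for the small jumps and a tail bound for sums of big jumps, which leads to minimization problems in many variables. The two regimes need different coverings.

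We replace this part by a pointwise inequality for the generator. Let $f(u)=-\ln\nu([u,\infty))$, where $\nu$ is the jump measure, and apply the generator to $V=e^{Rw}$, where $w$ increases with $|x|$ and $R$ is large. Away from the origin the drift contributes a negative term of order $RV$. The jumps contribute only $o(R)V$, provided that the increment of $Rw$ over a distance $\varepsilon y$ stays a little below

$$f(y)+\ln R. \tag{1.2}$$

A submartingale then bounds $\mathbf P(\sigma>t)$ from below, for all times and starting points at once.

To see the phase transition, take $f(y)=y^\alpha$ and $w(x)=|x|\wedge1$. We want the largest $R$ for which the line $y\mapsto\varepsilon Ry$ lies under the graph of (1.2) for $y\le1/\varepsilon$. For $\alpha<1$ the graph is concave, so contact occurs at the endpoint and $R\sim\varepsilon^{-\alpha}$. For $\alpha>1$ the line is tangent at a point of order $|\ln\varepsilon|^{1/\alpha}$, and $R$ is of order $\varepsilon^{-1}|\ln\varepsilon|^{1-1/\alpha}$.

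The general techniques are classical. The submartingale step is Kushner's finite-time stability estimate ([9], Chapter III), which we prove in place. Exponential test functions go back to Lundberg and Cramér, and were combined with estimates of Kushner's type in [12]. Comparing a concave logarithmic tail with a line up to a truncation level is familiar from large deviations of sums [10]. Our upper bounds use essentially the jump scenarios of [6], Section 4, in a condensed form. The contribution of this paper is the observation that one function $V$, subject to (1.2), gives the sharp lower bound in all three theorems. No result of [6] is used.

Section 2 states the assumptions and the theorems. Section 3 provides one lemma for each direction. Sections 4 and 5 apply them to obtain the upper and the lower bounds.

**2. The model and the main results.** Let $X=X^\varepsilon(x)$ be the strong solution of (1.1) started at $x$, and put

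$$\sigma_x=\inf\{t\ge0:|X^\varepsilon_t(x)|\ge1\}.$$

The hypotheses are those of [6].

(U) $U'$ is Lipschitz continuous, $U'(0)=0$, and $xU'(x)>0$ for $0<|x|<1$.

(L1) The generating triplet of $L$ is $(d,\nu,\mu)$, where the Gaussian variance $d\ge0$ and the drift $\mu\in\mathbb R$ are arbitrary and the Lévy measure $\nu$ is symmetric.

(L2) The function $f(u)=-\ln\nu([u,\infty))$ is regularly varying at infinity with index $\alpha>0$, that is, $f(zu)/f(u)\to z^\alpha$ as $u\to\infty$ for each $z>0$.

To include bounded jumps, we fix $\theta\in(0,\infty]$ and let the noise in (1.1) have the triplet $(d,\nu_\varepsilon,\mu)$, where

$$\nu_\varepsilon=\nu|_{[-\theta/\varepsilon,\,\theta/\varepsilon]}.$$

The value $\theta=\infty$ gives the original process. The function $f$ always refers to the untruncated measure $\nu$. We write $[\,\cdot\,]$ for the integer part. The phrase "for small $\varepsilon$" means for all $\varepsilon$ below a threshold that does not depend on $t$ or $x$.

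The following are Theorems 2.1–2.3 of [6].

THEOREM 2.1 (Sub-exponential tails). *Let $0<\alpha<1$, $\theta=\infty$ and $C_\varepsilon=2e^{-f(1/\varepsilon)}$. Given $\delta>0$, we have for small $\varepsilon$ and all $t\ge0$*

$$(1-\delta)e^{-C_\varepsilon^{1-\delta}t}\le\inf_{|x|\le1-\delta}\mathbf P(\sigma_x>t),\qquad \sup_{|x|\le1}\mathbf P(\sigma_x>t)\le e^{-C_\varepsilon t/2}.$$

*Moreover, $\ln\mathbf E\sigma_x\sim f(1/\varepsilon)$ for every $|x|<1$.*

THEOREM 2.2 (Super-exponential tails). *Let $\alpha>1$ and $\theta=\infty$. Put*

$$q_\varepsilon=\sup\{u>0:\nu([u,\infty))\ge\varepsilon\},\qquad d_\alpha=\alpha(\alpha-1)^{1/\alpha-1},\qquad D_\varepsilon=\exp\Big(-d_\alpha\frac{|\ln\varepsilon|}{\varepsilon q_\varepsilon}\Big).$$

*Given $\delta>0$, we have for small $\varepsilon$ and all $t\ge0$*

$$(1-\delta)e^{-D_\varepsilon^{1-\delta}t}\le\inf_{|x|\le1-\delta}\mathbf P(\sigma_x>t),\qquad \sup_{|x|\le1}\mathbf P(\sigma_x>t)\le(1+\delta)e^{-D_\varepsilon^{1+\delta}t}.$$

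*Moreover, $\ln\mathbf E\sigma_x\sim d_\alpha|\ln\varepsilon|/(\varepsilon q_\varepsilon)$ for every $|x|<1$.*

THEOREM 2.3 (Bounded sub-exponential tails). *Let $0<\alpha<1$ and $0<\theta<\infty$. Put $C_{\varepsilon,\theta}=e^{-\phi(\theta)f(1/\varepsilon)}$, where*

$$\phi(\theta)=\Big[\frac1\theta\Big]\theta^\alpha+\Big(1-\Big[\frac1\theta\Big]\theta\Big)^\alpha=\inf\Big\{\sum_{i=1}^kx_i^\alpha:\ k\ge1,\ x_i\in[0,\theta],\ \sum_{i=1}^kx_i=1\Big\}. \tag{2.1}$$

*Then the inequalities of Theorem 2.2 hold with $C_{\varepsilon,\theta}$ in place of $D_\varepsilon$. Moreover, $\ln\mathbf E\sigma_x\sim\phi(\theta)f(1/\varepsilon)$ for every $|x|<1$.*

In each theorem the statement about the mean follows by integrating the two inequalities over $t$ and letting $\delta\to0$. It is enough to prove the inequalities for $0<\delta<1$.

**3. Tools for the proof.**

3.1. *Conventions and tail estimates.* Let $Q=Q_\varepsilon\to\infty$ as $\varepsilon\to0$. We say that the *upper bound*, respectively the *lower bound*, *holds with rate $Q$* if for every $\delta\in(0,1)$, for small $\varepsilon$ and all $t\ge0$,

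$$\sup_{|x|\le1}\mathbf P(\sigma_x>t)\le(1+\delta)\exp\big(-te^{-(1+\delta)Q}\big),$$

respectively

$$\inf_{|x|\le1-\delta}\mathbf P(\sigma_x>t)\ge(1-\delta)\exp\big(-te^{-(1-\delta)Q}\big).$$

Since $\delta$ is arbitrary, either bound holds with rate $Q$ as soon as it holds with rates $Q'$ for which $\lim Q'/Q$ is arbitrarily close to $1$.

Besides the Lévy–Itô decomposition, the Markov property and Itô's formula (see [1]), the only result we quote is Potter's bound ([2], Theorem 1.5.6). It states that for each $\kappa\in(0,1)$ there is $y_0\ge1$ such that

$$f(y)\ge(1-\kappa)f(v)\min\{(y/v)^{\alpha-\kappa},(y/v)^{\alpha+\kappa}\},\qquad y,v\ge y_0. \tag{3.1}$$

Next, the set $\{y:f(y)\ge n\}$ is an increasing union of half-lines $[y,\infty)$ of $\nu$-measure at most $e^{-n}$. Its measure is therefore at most $e^{-n}$, and for $0<s<1$ we get

$$\int_{[1,\infty)}e^{sf(y)}\,\nu(dy)\le\nu([1,\infty))+\sum_{n\ge0}e^{s(n+1)-n}<\infty. \tag{3.2}$$

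Finally, let $\alpha>1$, and write $q=q_\varepsilon$ and $\ell=|\ln\varepsilon|$. Then $q\to\infty$, and $f(q/z)\le\ell\le f(zq)$ for every $z>1$. By (L2), and because $f(u)/u\to\infty$,

$$f(q)\sim\ell,\qquad q=o(\ell). \tag{3.3}$$

Also, for $p>1$, differentiation gives

$$\min_{z>0}\frac{1+z^p}{z}=d_p,\qquad\text{attained at }z=(p-1)^{-1/p}. \tag{3.4}$$

3.2. *Exit along prescribed jumps.* Any sequence of jumps that covers a distance greater than $1$ gives an upper bound.

LEMMA 3.1. *Fix $a>1$. For small $\varepsilon$, let $k\ge1$ and $y_1,\dots,y_k\ge1$, all depending on $\varepsilon$, satisfy $\varepsilon\sum_iy_i\ge a$. Suppose that*

$$H=\ln k!-\sum_{i=1}^k\ln\nu_\varepsilon([y_i,\infty))$$

*is finite and that $H/k\to\infty$. Then the upper bound holds with rate $H$.*

PROOF. Choose $T\in(0,1]$ with $T\max_{[-1,1]}|U'|\le(a-1)/2$. Split the noise into independent parts $\xi+\eta$, where $\eta$ is the sum of the jumps of modulus at least $1$. The law of $\xi$ does not depend on $\varepsilon\le\theta$, and the intensity of $\eta$ is at most $\lambda=2\nu([1,\infty))$.

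Consider the event that $|\varepsilon\xi_T|\le(a-1)/2$ and that $\eta$ jumps exactly $k$ times in $[0,T]$, the $i$th jump being at least $y_i$. For small $\varepsilon$ its probability is at least

$$p=\tfrac12e^{-\lambda T}T^ke^{-H}=e^{-(1+o(1))H}.$$

On this event $\sigma_x\le T$ for $x\in[0,1]$, since otherwise $X_T\ge-\frac{a-1}2-\frac{a-1}2+a=1$. For $x<0$, reverse the signs of the $k$ jumps. The Markov property now yields

$$\mathbf P(\sigma_x>t)\le(1-p)^{[t/T]}\le(1-p)^{-1}e^{-pt},\qquad |x|\le1.\qquad\square$$

3.3. *The Lyapunov function.* The next lemma is the main step.

LEMMA 3.2. *Let $\Phi$ be continuous and strictly increasing on $[0,1]$, with $\Phi(0)=0$. Let $R=R_\varepsilon\to\infty$, with $\varepsilon R=o(\ln R)$. Suppose that there is $y_0\ge1$ such that, for small $\varepsilon$,*

$$R\,|\Phi(r)-\Phi(r')|\le f(y)+\ln R \tag{3.5}$$

*whenever $y_0\le y\le\theta/\varepsilon$ and $r,r'\in[0,1]$ satisfy $|r-r'|\le\varepsilon y$. Then the lower bound holds with rate $R\Phi(1)$.*

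PROOF. Fix $\delta\in(0,1)$. Choose $\gamma\in(0,\delta/3)$ so small that, with $s=1-\gamma$,

$$s\big(\Phi(1-2\gamma)-\Phi(2\gamma)\big)>(1-\delta)\Phi(1). \tag{3.6}$$

Let $w$ be the convolution of $x\mapsto\Phi(|x|\wedge1)$ with a smooth even probability density that is positive exactly on $(-\gamma,\gamma)$. Then $w$ is smooth, even and constant outside a compact set. Moreover, $w'>0$ on $[\gamma,1-\gamma]$, because $\Phi$ is strictly increasing. We also have

$$w(x)\le\Phi(|x|+\gamma)\quad\text{if }|x|\le1-\gamma,\qquad w(x)\ge\Phi(1-2\gamma)\quad\text{if }|x|\ge1-\gamma. \tag{3.7}$$

Define

$$V(x)=\exp\big(sR\,(w(x)-\Phi(1-2\gamma))\big),\qquad\rho=e^{-(1-\delta)R\Phi(1)}.$$

Below, $K$ denotes varying constants that do not depend on $\varepsilon$ or $x$.

1\. *The noise.* Since $\nu_\varepsilon$ is symmetric, the generator of $X$ is $\mathcal AV=-U'V'+\mathcal NV$, where

$$\mathcal NV(x)=\varepsilon\mu V'(x)+\frac{d\varepsilon^2}2V''(x)+\int_{y>0}\big(V(x+\varepsilon y)+V(x-\varepsilon y)-2V(x)\big)\,\nu_\varepsilon(dy).$$

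As $w'$ and $w''$ are bounded,

$$|V'|\le KRV,\qquad|V''|\le KR^2V,\qquad V(x+z)\le e^{KR|z|}V(x).$$

By Taylor's formula and $\int_{(0,y_0)}y^2\,\nu(dy)<\infty$, the first two terms of $\mathcal NV$ and the integral over $(0,y_0)$ add up to at most

$$K(1+\varepsilon R)^2e^{K\varepsilon R}\,V=R^{o(1)}V.$$

For $y_0\le y\le\theta/\varepsilon$, averaging (3.5) against the density gives $R(w(x\pm\varepsilon y)-w(x))\le f(y)+\ln R$. Hence

$$V(x\pm\varepsilon y)\le R^se^{sf(y)}V(x).$$

Together with (3.2), this shows that $\mathcal NV\le KR^sV$ for small $\varepsilon$.

2\. *The drift.* Since $V'=sRw'V$, we have

$$\mathcal AV+V\le(-sR\,U'w'+KR^s)\,V.$$

On $\{\gamma\le|x|\le1-\gamma\}$ the function $U'w'$ has a positive minimum by (U). As $s<1$, the right-hand side is negative there for small $\varepsilon$. On $\{|x|\le\gamma\}$ it is at most $KRV$, and $KRV\le\rho$ for small $\varepsilon$ by (3.6) and (3.7). Thus

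$$\mathcal AV+V\le\rho\qquad\text{on }[-1+\gamma,1-\gamma]. \tag{3.8}$$

3\. *The submartingale.* Let $|x|\le1-\delta$. Since $1-\delta+\gamma<1-2\gamma$, (3.7) gives $V(x)\le\delta$ for small $\varepsilon$. Let $\tau\le\sigma_x$ be the first time at which $|X|\ge1-\gamma$.

Because $\rho\le1$, inequality (3.8) gives

$$(\mathcal A+\rho)(1-V)=\rho-\mathcal AV-\rho V\ge0\qquad\text{on }[-1+\gamma,1-\gamma].$$

The function $V$ and its first two derivatives are bounded, so by Itô's formula $e^{\rho(t\wedge\tau)}(1-V(X_{t\wedge\tau}))$ is a submartingale. Now $1-V\le1$ everywhere, and $1-V(X_\tau)\le0$ on $\{\tau\le t\}$ by (3.7). Therefore

$$1-\delta\le1-V(x)\le\mathbf E\big[e^{\rho(t\wedge\tau)}(1-V(X_{t\wedge\tau}))\big]\le e^{\rho t}\,\mathbf P(\tau>t)\le e^{\rho t}\,\mathbf P(\sigma_x>t).\qquad\square$$

**4. Upper bounds.** The exit is forced by one jump in the first case, by many jumps of order $q_\varepsilon$ in the second, and by a fixed number of jumps in the third.

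4.1. *Sub-exponential tails: the upper bound of Theorem 2.1.* The jumps of $L$ of modulus at least $1/\varepsilon$ are counted by a Poisson process $N$ of intensity $C_\varepsilon$. Condition on their times, their moduli and the rest of $L$. By symmetry, their signs remain independent and fair.

The position of $X$ just before such a jump is determined by the earlier signs. Given these, the jump points away from the origin with probability at least $1/2$, and it then lands outside $(-1,1)$. Hence, for every $\varepsilon>0$,

$$\mathbf P(\sigma_x>t)\le\mathbf E\,2^{-N_t}=e^{-C_\varepsilon t/2}.$$

4.2. *Super-exponential tails: the upper bound of Theorem 2.2.* Fix $a>1$ and let $c=(\alpha-1)^{-1/\alpha}$. In Lemma 3.1 take

$$y_1=\dots=y_k=cq,\qquad k=\lceil a/(\varepsilon cq)\rceil.$$

By (3.3), $\ln k\sim\ell$, so $\ln k!\sim k\ell$. Also $f(cq)\sim c^\alpha\ell$. With (3.4) we obtain

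$$H\sim k\ell(1+c^\alpha)\sim a\,\frac{1+c^\alpha}{c}\,\frac{\ell}{\varepsilon q}=a\,|\ln D_\varepsilon|.$$

In particular $H/k\to\infty$. Letting $a\downarrow1$ gives the upper bound with rate $|\ln D_\varepsilon|$.

4.3. *Bounded jumps: the upper bound of Theorem 2.3.* Let $n=[1/\theta]$. For small $\kappa>0$ the numbers

$$z_1=\dots=z_n=\theta-\kappa,\qquad z_{n+1}=1-n\theta+(n+1)\kappa$$

lie in $(0,\theta)$ and have sum $1+\kappa$. By (L2), $f(\theta/\varepsilon)-f(z_i/\varepsilon)\to\infty$, so $\nu_\varepsilon([z_i/\varepsilon,\infty))\sim e^{-f(z_i/\varepsilon)}$. Lemma 3.1 therefore applies with $k=n+1$, $y_i=z_i/\varepsilon$ and

$$H\sim f(1/\varepsilon)\sum_{i=1}^{n+1}z_i^\alpha.$$

The sum tends to $\phi(\theta)$ as $\kappa\to0$, which gives the upper bound with rate $\phi(\theta)f(1/\varepsilon)$.

**5. Lower bounds.** It remains to choose $\Phi$ and $R$ in Lemma 3.2. In both subsections $\kappa>0$ is small and $y_0$ is the corresponding constant in (3.1).

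5.1. *Sub-exponential tails, bounded or not: the lower bounds of Theorems 2.1 and 2.3.* Let $\beta=\alpha+\kappa<1$, and set

$$R=(1-\kappa)f(1/\varepsilon),\qquad\Phi(r)=\int_0^r\beta\,(v\bmod\theta)^{\beta-1}\,dv,$$

where $v\bmod\infty=v$. Then $R\to\infty$ and $\varepsilon R\to0$.

Reduction modulo $\theta$ turns an integral over an interval of length $z\le\theta$ into an integral over a subset of $[0,\theta)$ of measure $z$. Since $v^{\beta-1}$ decreases, the subset $[0,z)$ gives the largest value. Thus

$$\Phi(r+z)-\Phi(r)\le z^\beta,\qquad r\ge0,\ 0\le z\le\theta. \tag{5.1}$$

The left-hand side of (3.5) is therefore at most $R(\varepsilon y\wedge1)^\beta$. This is at most $f(y)$: for $y\le1/\varepsilon$ use (3.1) with $v=1/\varepsilon$, and for $y>1/\varepsilon$ use the monotonicity of $f$. So Lemma 3.2 gives the lower bound with rate $(1-\kappa)\Phi(1)f(1/\varepsilon)$.

If $\theta=\infty$, then $\Phi(1)=1$. Letting $\kappa\to0$, we obtain the rate $f(1/\varepsilon)$. Since $e^{-f(1/\varepsilon)}\le C_\varepsilon$, Theorem 2.1 follows.

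If $\theta<\infty$ and $n=[1/\theta]$, then $\Phi(1)=n\theta^\beta+(1-n\theta)^\beta$. This tends to $\phi(\theta)$ as $\kappa\to0$, and the lower bound of Theorem 2.3 follows. For the second equality in (2.1), take $\beta=\alpha$ in (5.1) and sum along the partial sums of the $x_i$. This gives $\sum_ix_i^\alpha\ge\phi(\theta)$, with equality for $(\theta,\dots,\theta,1-n\theta)$. Theorem 2.3 is proved. $\square$

5.2. *Super-exponential tails: the lower bound of Theorem 2.2.* Let $\kappa<\min\{\alpha-1,1/2\}$, and set

$$\Phi(r)=r,\qquad R=(1-2\kappa)\min\{d_{\alpha-\kappa},d_{\alpha+\kappa}\}\,\frac{\ell}{\varepsilon q}.$$

By (3.3), $\ln R\sim\ell$. Since $q\to\infty$, we have $\varepsilon R=o(\ln R)$.

Write $y\ge y_0$ as $y=zq$. Put $p=\alpha+\kappa$ if $z\le1$, and $p=\alpha-\kappa$ otherwise. Using (3.1) with $v=q$, then (3.3) and (3.4), we get for small $\varepsilon$, uniformly in $y\ge y_0$,

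$$f(y)+\ln R\ge(1-2\kappa)\,\ell\,(z^p+1)\ge(1-2\kappa)\,\ell\,d_p\,z\ge R\,\varepsilon y.$$

This is (3.5), so the lower bound holds with rate $R$. As $p\mapsto d_p$ is continuous, letting $\kappa\to0$ gives the rate $|\ln D_\varepsilon|$. Theorem 2.2 is proved. $\square$
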